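\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Queues in tandem under back-pressure:\\ A short proof that the critical load is $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Customers arrive at rate $\lambda$ to a line of $N$ unit-rate servers, each of which works only while its queue is longer than the next one. Stolyar proved that, as $N\to\infty$, the steady-state queues obey a uniform exponential tail bound if $\lambda<1/4$, and diverge if $\lambda>1/4$.

We give a short self-contained proof, which needs neither infinite particle systems nor large deviations. For $\lambda<1/4$ we dominate the system by a Markov chain with a product-form stationary distribution. For $\lambda>1/4$ we combine a Catalan-number count with a drift inequality. The proof also gives an explicit tail bound in the first case, and linear growth in $N$ in the second.
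\end{abstract}

\noindent
{\em Abbreviated Title:} Critical load under back-pressure

\section{Introduction}
\label{sec-intro}

This paper is about a line of $N$ exponential servers of unit rate, fed at one end by a Poisson flow of rate $\lambda<1$. The line is controlled by the {\em back-pressure} (BP) rule of Tassiulas and Ephremides \cite{TE}: a server idles unless it holds more customers than its successor. BP keeps a network stable without knowing the input rates, but it can build up long queues on long routes \cite{BSS}. Stolyar \cite{St} found the load at which this starts to happen on a line. Below $\lambda=1/4$ the steady-state queues stay bounded as $N\to\infty$, and above it they do not.

The proof in \cite{St}, the only one we know of, passes to a system with infinitely many queues and compares it with the {\em totally asymmetric simple exclusion process} (TASEP). Its subcritical half uses the theorem that a tagged particle in a stationary TASEP moves as a Poisson process \cite{Lig85}, followed by large deviations estimates and Loynes' construction. Its supercritical half uses two zero-one arguments, a weak limit of space-shifted processes, and Liggett's ergodic theorem for TASEP on a half-line \cite{Lig75}.

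We keep the idea of comparing with TASEP, but we never leave the finite system, and none of these tools is needed. For $\lambda<1/4$, we slow the system down and add some arrivals, in such a way that the first queue becomes exactly geometric (Theorem~\ref{th-sub}). For $\lambda>1/4$, we note that when the total remaining work is small, the queue lengths are almost constant near most sites. Such sites serve at a rate not much above $1/4$, so the work drifts upward. In steady state it is therefore rarely small, and the first queue is of order $N$ (Theorem~\ref{th-super}). In \cite{St}, linear growth is obtained for the mean when $\lambda>1/2$. Our only outside tools are textbook facts about countable Markov chains and the count of Dyck paths.

Several ingredients have earlier sources. Inequality \eqref{eq-almost-monotone} and the comparison of partial sums under common clocks appear in \cite{St}. Adding arrivals at an empty queue to obtain a product-form upper bound is a device of Miyazawa and Taylor \cite{MT}, who applied it to networks with batch movements. A queue feeding a finite TASEP, without such arrivals, was considered by Arita \cite[Section VI]{Ar}, who noted that its stationary distribution is hard to find; we have not seen Lemma~\ref{lem-product} elsewhere. Lemma~\ref{lem-flux} is classical \cite{SZ,DEHP}, and the proof we include is that of Derrida, Evans, Hakim and Pasquier, written in terms of lattice paths (cf.\ \cite{BE}). Isolating a stretch of sites by clocks that do not ring goes back to Harris \cite{Ha}, and balancing a quadratic test function in steady state is a standard method of queueing theory.

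Section~\ref{sec-model} states the result, and Section~\ref{sec-basic} records two basic properties of the model. The two halves of the result are proved, independently of each other, in Sections~\ref{sec-sub} and \ref{sec-super}. Section~\ref{sec-remarks} contains closing remarks.

\section{Formal Model and Main Result}
\label{sec-model}

Fix $0<\lambda<1$ and $N\ge1$. The state is a vector $Q=(Q_1,\ldots,Q_N)\in\Z_+^N$ of queue lengths, and we put $Q_{N+1}\equiv0$. Customers arrive at site $1$ at rate $\lambda$. While $Q_n>Q_{n+1}$, site $n$ completes services at rate $1$; otherwise it is blocked. A service moves one customer from site $n$ to site $n+1$, or out of the system if $n=N$.

The Markov chain $Q(\cdot)$ has a unique stationary distribution (see Lemma~\ref{lem-basic}). Let $Q^{(N)}(\infty)$ be a random vector with this distribution.

\begin{thm}[Stolyar \cite{St}]
\label{th-main}
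(i) For $\lambda<1/4$ there are constants $C_1,C_2>0$ such that
$$
\pr\{Q_1^{(N)}(\infty)>r\}\le C_1e^{-C_2r}\quad\mbox{for all $N\ge1$ and $r\ge0$.}
$$
(ii) For $\lambda>1/4$, $Q_1^{(N)}(\infty)$ tends to infinity in probability as $N\to\infty$.
\end{thm}

Theorem~\ref{th-sub} gives (i) with $C_1=1$ and $C_2=2\log(\lambda^{-1/2}-1)$. Theorem~\ref{th-super} is a quantitative form of (ii).

\section{Basic Properties of the Finite System}
\label{sec-basic}

We build the process from independent Poisson processes: the arrival process $A$, of rate $\lambda$, and unit-rate {\em clocks} $\Pi_1,\ldots,\Pi_N$. When $\Pi_n$ rings, site $n$ completes a service if $Q_n>Q_{n+1}$. The number of services at site $n$ during $(0,t]$ is denoted by $F_n(t)$; thus $F_n(t)\le\Pi_n(t)$.

\begin{lem}
\label{lem-basic}
The states reachable from the empty state form the only closed communicating class, and this class is positive recurrent. All its states satisfy
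\begin{equation}
\label{eq-almost-monotone}
Q_k\le Q_n+1,\qquad 1\le n<k\le N.
\end{equation}
\end{lem}

\begin{proof}
The last non-empty site is never blocked, so the empty state can be reached from any state. Since $\sum_n(Q_n-Q_{n+1})^+\ge\max_nQ_n$, the drift of $\sum_nQ_n^2$ is at most
\begin{equation}
\label{eq-foster}
\lambda(2Q_1+1)-2\sum_n(Q_n-Q_{n+1})^++2N\le 2N+1-2(1-\lambda)\max_nQ_n .
\end{equation}
Foster's criterion gives positive recurrence.

Arrivals preserve \eqref{eq-almost-monotone}. A service at site $i$, taking $Q$ to $Q'$, lowers only $Q_i$ and raises only $Q_{i+1}$. It preserves \eqref{eq-almost-monotone} because $Q'_{i+1}\le Q_i\le Q_n+1$ for $n<i$, and $Q'_k\le Q_{i+1}+1\le Q'_i+1$ for $k>i$.
\end{proof}

\section{Subcritical case: $\lambda<1/4$}
\label{sec-sub}

Put $p=\sqrt\lambda<1/2$ and $x=p/(1-p)<1$. We compare $Q(\cdot)$ with a chain $R(\cdot)$ on $N+1$ sites, in which $R_1\in\Z_+$ and $R_2,\ldots,R_{N+1}\in\{0,1\}$. Its transitions are as follows.
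\begin{itemize}
\item[(a)] A customer arrives at site $1$ at rate $p^2=\lambda$.
\item[(b)] For $1\le n\le N$, if $R_n\ge1$ and $R_{n+1}=0$, a customer moves from $n$ to $n+1$. The rate is $1-p$ for $n=1$, and $1$ for $n\ge2$.
\item[(c)] A customer at site $N+1$ leaves at rate $1-p$.
\item[(d)] If $R_1=R_2=0$, an extra customer arrives at site $2$ at rate $p(1-p)$.
\end{itemize}

\begin{lem}
\label{lem-product}
The chain $R(\cdot)$ has a stationary distribution proportional to
$$
\pi(R)=x^{2R_1+R_2+\cdots+R_{N+1}}.
$$
Under this distribution, $\pr\{R_1\ge r\}=x^{2r}$ for $r\in\Z_+$.
\end{lem}

\begin{proof}
The rates are bounded and $\pi$ is summable, so it suffices to check the balance equations. Fix a state $R$. For each kind of transition we compute the flow into $R$ minus the flow out of $R$, divided by $\pi(R)$.

A move (b) with $n\ge2$ does not change $\pi$. It contributes $1$ if $(R_n,R_{n+1})=(0,1)$, $-1$ if $(R_n,R_{n+1})=(1,0)$, and $0$ otherwise; that is, $R_{n+1}-R_n$. Transition (c) contributes $(1-p)x=p$ if $R_{N+1}=0$, and $-(1-p)$ otherwise; that is, $p-R_{N+1}$. These terms add up to $p-R_2$.

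There remain (a), (d), and (b) with $n=1$. When they can lead into $R$, their inflows are respectively
$$
p^2x^{-2}=(1-p)^2,\qquad p(1-p)x^{-1}=(1-p)^2,\qquad (1-p)x=p.
$$
Exactly one of (a), (d) leads into any state with $R_2=1$. So the totals are
$$
\begin{array}{l|c|c|c}
 & \mbox{in} & \mbox{out} & \mbox{difference}\\ \hline
R_2=1 & (1-p)^2+p & p^2 & 1-p\\
R_2=0,\ R_1\ge1 & (1-p)^2 & p^2+(1-p) & -p\\
R_2=0,\ R_1=0 & 0 & p^2+p(1-p) & -p
\end{array}
$$
In each row the difference is $R_2-p$, which cancels the other terms.
\end{proof}

\begin{thm}
\label{th-sub}
If $\lambda<1/4$, then for all $N\ge1$ and $r\in\Z_+$,
$$
\pr\{Q_1^{(N)}(\infty)\ge r\}\le\left(\frac{\sqrt\lambda}{1-\sqrt\lambda}\right)^{2r}.
$$
\end{thm}

\begin{proof}
Start $Q(\cdot)$ empty, and start $R(\cdot)$ in the distribution of Lemma~\ref{lem-product}, independently of all clocks. Use $A$ for (a) and $\Pi_n$ for (b), except that $R(\cdot)$ ignores each ring of $\Pi_1$ independently with probability $p$. Give (c) and (d) independent clocks of their own. We claim that at all times
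\begin{equation}
\label{eq-order}
Q_1+\cdots+Q_k\le R_1+\cdots+R_k,\qquad 1\le k\le N.
\end{equation}
This is true initially, and (a), (c), (d) preserve it. A ring of $\Pi_k$ affects only the $k$-th inequality, and lowers each side by $0$ or $1$. It could break the inequality only if equality holds just before the ring and $R$ makes a move. In that case the neighboring inequalities give
$$
Q_k\ge R_k\ge1,\qquad Q_{k+1}\le R_{k+1}=0
$$
(the first is immediate for $k=1$, and the second for $k=N$). So $Q$ moves as well, and the claim is proved.

Taking $k=1$ gives $\pr\{Q_1(t)\ge r\}\le\pr\{R_1(t)\ge r\}=x^{2r}$. Let $t\to\infty$.
\end{proof}

\section{Supercritical case: $\lambda>1/4$}
\label{sec-super}

On a stretch of sites where the queues take just two consecutive values, BP moves customers by the rules of TASEP. We first show that such a stretch cannot carry a flow much above $1/4$, and then show that this forces the queues to be long.

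The {\em open TASEP} on $L\ge1$ sites is the following Markov chain on words $y\in\{0,1\}^L$. An initial $0$ becomes $1$ (an {\em entry}), each adjacent pair $10$ becomes $01$, and a final $1$ becomes $0$ (an {\em exit}), all at rate $1$.

\begin{lem}[\cite{SZ,DEHP}]
\label{lem-flux}
In the stationary open TASEP, entries occur at rate
$$
J_L=\frac{L+2}{4L+2}.
$$
\end{lem}

\begin{proof}
Let $w(y)$ be the number of walks $0=h_0,h_1,\ldots,h_L=0$ in $\Z_+$ with steps $h_i-h_{i-1}\in\{y_i-1,y_i\}$; for the empty word, $w=1$. For all words $a,b$,
\begin{equation}
\label{eq-relations}
w(0b)=w(b),\qquad w(a1)=w(a),\qquad w(a10b)=w(a1b)+w(a0b).
\end{equation}
The first two relations hold because a walk can neither start with a down step nor end with an up step. For the third, the letters $10$ allow the pairs of steps $(1,0)$, $(0,0)$, $(1,-1)$, $(0,-1)$, in none of which the midpoint is below the starting point. Their sums are $1,0$ and $0,-1$, the steps allowed by a single $1$ and by a single $0$.

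Fix $y$, let $y^i$ be $y$ with its $i$-th letter deleted, and put $g_i=(2y_i-1)w(y^i)$. By \eqref{eq-relations}, the net flow of $w$ into $y$ equals $g_1$ for entries, $g_{i+1}-g_i$ for jumps from $i$ to $i+1$, and $-g_L$ for exits. (If $y_i=y_{i+1}$, there is no flow and $g_i=g_{i+1}$.) These terms sum to zero. Hence $w/Z_L$ is stationary, where $Z_L=\sum_yw(y)$, and the entry rate is $\pr\{y_1=0\}=Z_{L-1}/Z_L$.

Finally, $Z_L$ counts the pairs $(y,h)$. Replace the $i$-th step of $h$ by two steps $\pm1$, the first equal to $2y_i-1$, with sum $2(h_i-h_{i-1})$. Then add an up step at the start and a down step at the end. This is a bijection onto the Dyck paths of length $2L+2$. So $Z_L=\frac1{L+2}\binom{2L+2}{L+1}$, and $Z_{L-1}/Z_L=J_L$.
\end{proof}

Call site $n$ {\em $\ell$-flat} in the state $Q$ if $\ell<n\le N-\ell$ and, for some $j$, all of $Q_{n-\ell},\ldots,Q_{n+\ell}$ belong to $\{j,j+1\}$.

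\begin{lem}
\label{lem-local}
For every $\delta>0$ there are $T>0$ and an integer $\ell\ge1$, depending only on $\delta$, with the following property. If site $n$ is $\ell$-flat in the (non-random) initial state, then $\E F_n(T)\le(1/4+\delta)T$.
\end{lem}

\begin{proof}
Since $J_L\to1/4$, we can choose $L$, then $T$, and then an integer $m\ge1$, so that
\begin{equation}
\label{eq-choice}
J_L+L/T+2(1-e^{-T})^m\le1/4+\delta.
\end{equation}
Put $\ell=L+m$. Let $G$ be the event that at least one of the clocks $\Pi_{n-m},\ldots,\Pi_{n-1}$, and at least one of $\Pi_{n+L+1},\ldots,\Pi_{n+L+m}$, does not ring in $[0,T]$. Then $G$ is independent of $\Pi_n$, and $\pr(G^c)\le2(1-e^{-T})^m$. On $G$, no customer enters or leaves the stretch between two such silent clocks, and a service inside it only turns $(j+1,j)$ into $(j,j+1)$. So on $G$,
$$
X_k(t):=Q_{n+k}(t)-j\in\{0,1\},\qquad 0\le k\le L+1,\quad 0\le t\le T.
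$$

Let $Y(\cdot)$ be a stationary open TASEP on $L$ sites, whose entries are driven by $\Pi_n$ and whose jumps out of site $k$ are driven by $\Pi_{n+k}$. Let $I(t)$ be the number of its entries in $(0,t]$. For $0\le k\le L$ put
$$
v_k(t)=F_n(t)-\sum_{i=1}^kX_i(t),\qquad u_k(t)=L+I(t)-\sum_{i=1}^kY_i(t).
$$
Each of $v_k,u_k$ changes only when its system moves at a ring of $\Pi_{n+k}$, and then increases by $1$.

We claim that on $G$, $v_k\le u_k$ for all $k$ throughout $[0,T]$. Initially $v_k\le0\le u_k$. Suppose that the inequalities hold just before a service at site $n+k$, and that $v_k=u_k$. Then $X_k=1$ and $X_{k+1}=0$, so
\begin{align*}
Y_k&=u_{k-1}-u_k\ge v_{k-1}-v_k=X_k=1&&\mbox{if $k\ge1$},\\
Y_{k+1}&=u_k-u_{k+1}\le v_k-v_{k+1}=X_{k+1}=0&&\mbox{if $k<L$}.
\end{align*}
Hence $Y$ moves at the same ring, which proves the claim.

The case $k=0$ says that $F_n(T)\le L+I(T)$ on $G$. Off $G$ we use $F_n(T)\le\Pi_n(T)$. Thus $\E F_n(T)\le L+J_LT+T\,\pr(G^c)$, and \eqref{eq-choice} finishes the proof.
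\end{proof}

\begin{thm}
\label{th-super}
If $1/4<\lambda<1$, there are $c,C>0$, depending only on $\lambda$, such that for all $N\ge1$,
$$
\pr\{Q_1^{(N)}(\infty)\le cN\}\le C/N^2.
$$
\end{thm}

\begin{proof}
Let $\delta=(\lambda-1/4)/4$, and take $T$ and $\ell$ from Lemma~\ref{lem-local}. Put
$$
\epsilon=\frac{\delta}{2\ell},\qquad K=\frac{(\epsilon N)^3}{3},\qquad W(Q)=\sum_{n=1}^N(N+1-n)Q_n .
$$
Here $W$ is the remaining work, that is, the number of services still owed to the customers present. By adjusting $C$, we may assume that $N$ is large.

{\em Step 1: if $Q$ satisfies \eqref{eq-almost-monotone} and $W(Q)\le K$, then all but $2\delta N$ sites are $\ell$-flat.}
The sequence $M_n=\max_{k\ge n}Q_k$ is non-increasing, and $Q_n\in\{M_n-1,M_n\}$ by \eqref{eq-almost-monotone}. Let $s$ be the number of {\em drops}, meaning indices $i<N$ with $M_i>M_{i+1}$. At least $s-n+1$ drops have index $n$ or more, so $Q_n\ge M_n-1\ge s-n$. Therefore
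$$
K\ge W(Q)\ge\sum_{n=1}^s(s-n)^2\ge(s-1)^3/3,
$$
which gives $s\le\epsilon N+1$. A site $n$ with $\ell<n\le N-\ell$ is $\ell$-flat unless one of $n-\ell,\ldots,n+\ell-1$ is a drop. So the number of sites that are not $\ell$-flat is at most $2\ell+2\ell s\le\delta N+4\ell\le2\delta N$.

{\em Step 2: small work drifts upward.}
Run $Q(\cdot)$ in its stationary regime, and let
$$
\Delta=W(Q(T))-W(Q(0))=NA(T)-\sum_{n=1}^NF_n(T).
$$
Apply Lemma~\ref{lem-local} at the $\ell$-flat sites, and $F_n(T)\le\Pi_n(T)$ at the others. On the event $\{W(Q(0))\le K\}$, Step 1 gives
\begin{equation}
\label{eq-drift}
\E[\Delta\mid Q(0)]\ge\lambda TN-(1/4+\delta)TN-2\delta TN=\delta TN.
\end{equation}
Also, $\Delta^2\le(NA(T))^2+(\sum_n\Pi_n(T))^2$, so $\E\Delta^2\le2T(1+T)N^2$.

{\em Step 3: the work is rarely small.}
Let $U(t)=(K-W(Q(t)))^+$. This is a bounded stationary process, and $U(T)\le|U(0)-\Delta|$. Square this inequality, take expectations, and cancel $\E U(T)^2=\E U(0)^2$. The result is $2\,\E[U(0)\Delta]\le\E\Delta^2$. Since \eqref{eq-drift} holds whenever $U(0)>0$, it follows that
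$$
\E U(0)\le(1+T)N/\delta.
$$
By \eqref{eq-almost-monotone}, $W(Q)\le N^2(Q_1+1)$. Hence, with $c=\epsilon^3/12$ and $N\ge1/c$, the event $Q_1(0)\le cN$ implies $W(Q(0))\le K/2$, that is, $U(0)\ge K/2$. Markov's inequality now gives
$$
\pr\{Q_1(0)\le cN\}\le\frac{2(1+T)N}{\delta K}=\frac{6(1+T)}{\delta\epsilon^3N^2}.\qedhere
$$
\end{proof}

\section{Remarks on the growth rate and the input process}
\label{sec-remarks}

The order of growth in Theorem~\ref{th-super} is sharp. Indeed, \eqref{eq-foster} and the moment bound that accompanies Foster's criterion give
$$
\E\max_nQ_n^{(N)}(\infty)\le\frac{2N+1}{2(1-\lambda)}.
$$
Like \cite{St}, we do not treat the case $\lambda=1/4$.

The product form in Lemma~\ref{lem-product} depends on the input being Poisson, as Theorem~\ref{th-main} assumes. For the more general inputs discussed at the end of \cite{St}, the large deviations argument given there appears better suited to the subcritical case.

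\end{document}
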